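\documentclass[a4paper, reqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\CE}{C_{\mathrm{EEP}}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{Sharp convergence to equilibrium, uniformly in the initial data, for \\ drift-diffusion models with trap-assisted recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the drift-diffusion system for electrons and holes which recombine through a trap level with relaxation parameter $\varepsilon$, including the Shockley--Read--Hall model $\varepsilon=0$. Fellner and Kniely proved exponential convergence to equilibrium with a rate which is uniform for bounded $\varepsilon$, but depends on the total charge and on the initial entropy.

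Our main result is the estimate $H(t)\le 2e^{-c\Lambda t}H(0)$ for the relative entropy. Here $c$ is independent of $\varepsilon\in[0,\infty)$, of the charge and of the initial data. The factor $\Lambda\ge(1+\varepsilon)^{-1}$ is explicit, and it is of the same order as the optimal rate in the whole parameter range. The estimate does not follow from a global entropy-entropy production inequality: we show that the best constant in that inequality grows exactly like the logarithm of the mass.

This obstruction disappears in the presence of a self-consistent potential. For that model we prove the inequality without any bound on the densities and without smallness of $\varepsilon$.
\end{abstract}

\section{Introduction and main results}
The subject of this paper is the large-time behaviour of the PDE-ODE system
\begin{equation}\label{system}
\begin{cases}
\begin{aligned}
\partial_t n &= \nabla\cdot J_n+R_n,\\
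\partial_t p &= \nabla\cdot J_p+R_p,\\
\varepsilon\,\partial_t n_{tr} &= R_p-R_n,
\end{aligned}
\end{cases}
\end{equation}
where
\begin{gather*}
J_n:=\nabla n+n\nabla V_n,\qquad J_p:=\nabla p+p\nabla V_p,\qquad w_n:=n_0e^{-V_n},\qquad w_p:=p_0e^{-V_p},\\
R_n:=\frac1{\tau_n}\Big(n_{tr}-\frac n{w_n}(1-n_{tr})\Big),\qquad
R_p:=\frac1{\tau_p}\Big(1-n_{tr}-\frac p{w_p}n_{tr}\Big),
\end{gather*}
and $n_0,p_0,\tau_n,\tau_p$ are positive constants. The unknowns $n$ and $p$ are the densities of electrons and holes in a semiconductor, and $n_{tr}$ is the occupied fraction of an immobile trap level between the two bands. The mechanism goes back to Shockley, Read and Hall \cite{SR52,H52}.

We admit every $\varepsilon\in[0,\infty)$. For $\varepsilon=0$, the third equation is an algebraic constraint with the solution
\begin{equation}\label{srh}
n_{tr}=\frac{\tau_n+\tau_p\frac n{w_n}}{\tau_n(1+\frac p{w_p})+\tau_p(1+\frac n{w_n})},
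\qquad\text{so that}\qquad
R_n=R_p=\frac{1-\frac{np}{w_nw_p}}{\tau_n(1+\frac p{w_p})+\tau_p(1+\frac n{w_n})}.
\end{equation}
This is the Shockley--Read--Hall model. The limit $\varepsilon\to0$ was justified in \cite{GMS07}.
\medskip

We work in the setting of Fellner and Kniely \cite{FK17}. Thus, $\Omega\subset\mathbb R^m$ is a bounded, connected, smooth domain with $|\Omega|=1$ and outer normal $\hat n$, and $\hat n\cdot J_n=\hat n\cdot J_p=0$ on $\partial\Omega$. The potentials $V_n,V_p\in W^{2,\infty}(\Omega)$ satisfy $\hat n\cdot\nabla V_n,\ \hat n\cdot\nabla V_p\ge0$. Writing $\ol\varphi:=\int_\Omega\varphi\,dx$, the charge
\begin{equation}\label{charge}
M:=\ol n-\ol p+\varepsilon\,\ol{n_{tr}}
\end{equation}
is conserved. By a \emph{solution} we mean the one provided by the following result.

\begin{theorem}[Time-dependent system, {\cite[Theorems 1.1 and 1.1']{FK17}}]\label{thmexist}
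Let $\varepsilon\ge0$, let $n_I,p_I\in L^\infty(\Omega)$ be non-negative and, if $\varepsilon>0$, let $0\le n_{tr,I}\le1$. Then \eqref{system} has a unique global weak solution with these initial data. It satisfies $n,p\ge0$, $0\le n_{tr}\le1$ and, for all $T>0$,
\[
n,p\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)\cap C([0,T];L^2)\cap L^\infty((0,T)\times\Omega).
\]
If $\varepsilon>0$, then $n_{tr}\in C([0,T];L^\infty)$.
\end{theorem}

\begin{notation}
A \emph{state} is a measurable triple $(n,p,n_{tr})$ with $0\le n,p\in L^1(\Omega)$ and $0\le n_{tr}\le1$. We set
\[
u:=\frac n{w_n},\qquad v:=\frac p{w_p},\qquad f:=n_{tr},\qquad g:=1-n_{tr},\qquad \alpha:=\ol{w_n},\qquad\beta:=\ol{w_p}.
\]
A positive constant is \emph{structural} if it depends only on $\Omega$, $n_0$, $p_0$, $\tau_n$, $\tau_p$ and a bound for $\|V_n\|_\infty$ and $\|V_p\|_\infty$. In particular, it does not depend on $\varepsilon$, on $M$ or on the state. Except in Section \ref{secpoisson}, the letters $c$ and $C$ denote structural constants which may change from line to line. Subscripts, as in $C_K$, indicate further dependences.
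\end{notation}

For $x,y\ge0$, let $h(x|y):=x\ln(x/y)-x+y$, with $h(0|y)=y$ and $h(x|0)=\infty$ for $x>0$. Moreover, let
\[
k(x|y):=h(x|y)+h(1-x|1-y),\qquad \Psi(x,y):=h(x|y)+h(y|x)=(x-y)\ln(x/y).
\]
The entropy and the entropy production of \cite{FK17} then read
\begin{align*}
E&:=\int_\Omega\Big(w_nh(u|1)+w_ph(v|1)+\varepsilon k(f|\tfrac12)\Big)dx,\\
D&:=\int_\Omega\Big(4w_n|\nabla\sqrt u|^2+4w_p|\nabla\sqrt v|^2+\frac1{\tau_n}\Psi(ug,f)+\frac1{\tau_p}\Psi(vf,g)\Big)dx,
\end{align*}
where $D:=\infty$ unless $\sqrt u,\sqrt v\in H^1(\Omega)$. Along solutions, $E$ is continuous on $[0,\infty)$, and by \cite[Theorems 1.8 and 1.8']{FK17},
\begin{equation}\label{law}
E(t_1)+\int_{t_0}^{t_1}D(t)\,dt=E(t_0)\qquad\text{for all }0<t_0\le t_1<\infty.
\end{equation}

The equilibrium of charge $M$ is $(n_\infty,p_\infty,n_{tr,\infty})=(u_*w_n,v_*w_p,f_*)$, where $u_*$ is the unique positive root of
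\begin{equation}\label{equil}
\alpha u_*-\frac\beta{u_*}+\varepsilon\frac{u_*}{1+u_*}=M,\qquad\text{and}\qquad v_*:=\frac1{u_*},\quad f_*:=\frac{u_*}{1+u_*},\quad g_*:=1-f_*.
\end{equation}
The \emph{relative entropy} of a state is $H:=E-E(n_\infty,p_\infty,n_{tr,\infty})$, where the equilibrium has the same charge as the state.
\medskip

The main theorem of \cite{FK17} states that $H(t)\le e^{-t/\CE}H(0)$ for $\varepsilon\le\varepsilon_0$. It is derived from the entropy-entropy production (EEP) inequality $H\le\CE D$ for states with $\ol n,\ol p\le M_1$. The constant $\CE$ depends on $\varepsilon_0$, $M$ and $M_1$. Since \eqref{charge} does not bound the masses, $M_1$ has to be taken from the initial entropy, and so the rate depends on the solution. Restrictions of this kind are common when the conserved quantities do not control the state; see the inequalities on sublevel sets in \cite{GGH96,HKLL26} and those for bounded densities in \cite{FK21,Kni25}. For the entropy method for mass-action systems in general, we refer to \cite{DF14,MHM15}.

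We ask whether a single rate works for all solutions, and how large it is. Our first result shows that the EEP-inequality alone cannot give such a rate.

\begin{theorem}[Sharp EEP-inequality]\label{thmeep}
For $\varepsilon\ge0$, $M\in\mathbb R$ and $M_1>0$, let $\CE(\varepsilon,M,M_1)$ be the smallest constant such that $H\le\CE D$ holds for all states of charge $M$ with $\ol n,\ol p\le M_1$. Then
\begin{equation}\label{eep}
\CE(\varepsilon,M,M_1)\le C\big(\varepsilon+\ln(2+M_1)\big)
\end{equation}
with a structural constant $C$. Both terms are necessary, since there is a structural $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\varepsilon\ge0$ and $M\in\mathbb R$, one has $\CE(\varepsilon,M,M_1)\ge c\ln M_1$ for all sufficiently large $M_1$.
\item[(ii)] If $M=\alpha-\beta+\varepsilon/2$ and $M_1\ge\max\{\alpha,\beta\}$, then $\CE(\varepsilon,M,M_1)\ge c\,\varepsilon$.
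\end{enumerate}
\end{theorem}

The logarithm is caused by states in which large amounts of electrons and holes occupy disjoint regions. Diffusion destroys such states in a time independent of their size. This leads to our main result, in which
\begin{equation}\label{Lambda}
S_*:=\max\{u_*,v_*\}\ge1,\qquad\Lambda:=\frac1{1+\varepsilon/S_*}\ \ge\ \frac1{1+\varepsilon}.
\end{equation}

\begin{theorem}[Exponential convergence, uniformly in the data]\label{thmmain}
There is a structural constant $c>0$ such that, for every $\varepsilon\in[0,\infty)$, every solution of \eqref{system} satisfies
\begin{equation}\label{main}
H(t)\le2\,e^{-c\Lambda t}H(0)\qquad\text{for all }t\ge0.
\end{equation}
Consequently,
\begin{equation}\label{mainL1}
\frac{\|n-n_\infty\|_{1}^2}{\ol n+\ol{n_\infty}}+\frac{\|p-p_\infty\|_{1}^2}{\ol p+\ol{p_\infty}}+\varepsilon\|n_{tr}-n_{tr,\infty}\|_{2}^2\le4\,e^{-c\Lambda t}H(0).
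\end{equation}
\end{theorem}

For the Shockley--Read--Hall model, $\Lambda=1$, so that one rate serves all charges and all data. In the Appendix, the theorem is extended to all initial data of finite entropy.

To describe the optimal rate, we write $u=u_*(1+\xi)$, $v=v_*(1+\eta)$ and $f=f_*+f_*g_*\zeta$. We call $z=(\xi,\eta,\zeta)\in H^1(\Omega)^2\times L^2(\Omega)$ \emph{admissible} if $\int_\Omega(n_\infty\xi-p_\infty\eta+\varepsilon f_*g_*\zeta)\,dx=0$, and we set
\begin{align*}
\cN(z)&:=\int_\Omega\big(n_\infty\xi^2+p_\infty\eta^2+\varepsilon f_*g_*\zeta^2\big)dx,\\
\cQ(z)&:=\int_\Omega\Big(n_\infty|\nabla\xi|^2+p_\infty|\nabla\eta|^2+\frac{f_*}{\tau_n}(\xi-\zeta)^2+\frac{g_*}{\tau_p}(\eta+\zeta)^2\Big)dx.
\end{align*}
The infimum $\gamma=\gamma(\varepsilon,M)$ of $\cQ/\cN$ over admissible $z$ with $\cN(z)>0$ is the spectral gap of the linearised system.

\begin{theorem}[Optimal rate]\label{thmrate}\
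\begin{enumerate}
\item[(i)] For every $B\ge1$ there is $C_B$ such that $H(t)\le C_Be^{-2\gamma t}H(0)$ for all $t\ge0$, whenever $\varepsilon,|M|,H(0)\le B$.
\item[(ii)] Fix $\varepsilon\ge0$ and $M\in\mathbb R$. If there are $A,\nu>0$ such that $H(t)\le Ae^{-\nu t}H(0)$ for all $t\ge0$ and all solutions of charge $M$ with $H(0)\le1$, then $\nu\le2\gamma$.
\item[(iii)] There are structural constants such that $c\Lambda\le\gamma\le C\Lambda$ for all $\varepsilon\ge0$ and $M\in\mathbb R$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remlimits}
By (ii) and (iii), the rate in \eqref{main} is optimal up to a structural factor for every single pair $(\varepsilon,M)$. We do not determine this factor. Two natural strengthenings are false, as shown at the end of Section \ref{secconv}. The prefactor $2$ in \eqref{main} cannot be replaced by $1$, whatever positive rate is chosen. Moreover, the constant in Theorem \ref{thmrate}(i) cannot in general be taken independent of $H(0)$.
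\end{remark}

Our last result concerns the model with a self-consistent potential. Given $\lambda>0$ and a doping profile $\varrho_0\in L^\infty(\Omega)$, the fluxes in \eqref{system} are replaced by
\begin{equation}\label{poisson}
J_n=\nabla n+n\nabla(V_n+\psi),\qquad J_p=\nabla p+p\nabla(V_p-\psi),\qquad-\lambda\Delta\psi=n-p+\varepsilon n_{tr}-\varrho_0,
\end{equation}
with $\hat n\cdot\nabla\psi=0$ on $\partial\Omega$ and $\ol\psi=0$. This requires $M=\ol{\varrho_0}$. The entropy and its production become
\[
E^\psi:=E+\frac\lambda2\int_\Omega|\nabla\psi|^2dx,\qquad
D^\psi:=\int_\Omega\Big(\frac{|J_n|^2}n+\frac{|J_p|^2}p+\frac1{\tau_n}\Psi(ug,f)+\frac1{\tau_p}\Psi(vf,g)\Big)dx,
\]
with $0/0:=0$. We write $H^\psi$ for the difference between $E^\psi$ and its value at the equilibrium, which is recalled in Section \ref{secpoisson}.

EEP-inequalities for this model were obtained in \cite{FK18} for $\varepsilon=0$ and in \cite{FK21} for $\varepsilon>0$. In \cite[Theorem 1.5]{FK21}, the densities obey a pointwise bound $n,p\le\mathcal M$, the constant depends on $\mathcal M$, and $\varepsilon$ has to be small in terms of $\mathcal M$. We remove these restrictions.

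\begin{theorem}[Global EEP-inequality with self-consistent potential]\label{thmpoisson}
Let $\varepsilon_0>0$ be arbitrary. There is a constant $C_*$, depending only on the structural data, $\varepsilon_0$, $\lambda$, $\|\varrho_0\|_\infty$, $\|\nabla V_n\|_\infty$ and $\|\nabla V_p\|_\infty$, such that
\[
H^\psi\le C_*D^\psi
\]
for all $\varepsilon\in[0,\varepsilon_0]$ and all states of charge $\ol{\varrho_0}$ with $n,p\in H^1(\Omega)$.
\end{theorem}

\begin{corollary}\label{corpoisson}
Let $m=3$, $\hat n\cdot\nabla V_n=\hat n\cdot\nabla V_p=0$ and $\varepsilon\in(0,\varepsilon_0]$. For every initial state of charge $\ol{\varrho_0}$ with $n_I,p_I\in H^1(\Omega)\cap L^\infty(\Omega)$, the global solution of \eqref{system}, \eqref{poisson} from \cite[Proposition 1.3]{FK21} satisfies $H^\psi(t)\le e^{-t/C_*}H^\psi(0)$ for all $t\ge0$.
\end{corollary}

No compactness argument is used, and all constants can be traced back to those of standard functional and elliptic inequalities on $\Omega$. Some ingredients are known. Lemma \ref{lemrel} is a form of the Pythagorean identity for the relative entropy \cite{Csi75}. Controlling the immobile species through the reaction terms is the indirect diffusion effect used in \cite{FK17}. The passage from global decay to the linearised rate is a standard bootstrap. Inserting Poisson's equation into the mixed term of the entropy production is also a known device, see \cite{GG96,FK18,FK21}; in \cite{AL24} it is used to obtain a data-independent rate for a Nernst--Planck system without reactions.
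\medskip

\underline{Outline:} Section \ref{secequil} compares the relative entropy with a family of simpler functionals, and Section \ref{seclemmata} contains pointwise estimates of the reaction terms. In Section \ref{seceep} we prove two versions of the EEP-inequality and Theorem \ref{thmeep}. Section \ref{secprop} shows that the better version applies to solutions after an initial layer. Theorems \ref{thmmain} and \ref{thmrate} are proven in Section \ref{secconv}, and Theorem \ref{thmpoisson} in Section \ref{secpoisson}. The Appendix treats unbounded initial data.

\section{Properties of the relative entropy}\label{secequil}
For $s\ge0$, let $f_s:=s/(1+s)$ and $g_s:=1/(1+s)$. For $s>0$, the triple $(u,v,f)=(s,1/s,f_s)$ is an equilibrium, in general of a different charge than the given state. We define
\[
H_s:=\int_\Omega\Big(w_nh(u|s)+w_ph(v|1/s)+\varepsilon k(f|f_s)\Big)dx.
\]
The next lemma allows us to choose $s$ according to the state, and to ignore the conservation law.

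\begin{lemma}[Relative entropy]\label{lemrel}
Every state satisfies $H=H_{u_*}\le H_s$ for all $s>0$.
\end{lemma}
\begin{proof}
We have $h(u|s)=h(u|1)-u\ln s+s-1$, a corresponding identity for $h(v|1/s)$, and
\begin{equation}\label{kformula}
k(f|f_s)=f\ln f+g\ln g-f\ln s+\ln(1+s).
\end{equation}
Hence $H_s=E-M\ln s+\mathrm{const}$, where the last term does not depend on the state. As the state and its equilibrium have the same charge, $H$ equals $H_s$ at the state minus $H_s$ at the equilibrium. The subtracted term is non-negative, and it vanishes for $s=u_*$.
\end{proof}

\begin{notation}
We denote the weighted means of $u$ and $v$ by $a:=\ol n/\alpha$ and $b:=\ol p/\beta$, and we set
\[
S:=\max\{1,a,b\},\qquad r:=\Psi(ug,f)+\Psi(vf,g).
\]
\end{notation}

Clearly $\int_\Omega r\,dx\le CD$. We also use the logarithmic Sobolev inequality $\int_\Omega h(u|\ol u)\,dx\le C\|\nabla\sqrt u\|_2^2$ on $\Omega$, see \cite{DF14}. Since $a$ minimises $y\mapsto\int_\Omega w_nh(u|y)\,dx$ and $c\le w_n,w_p\le C$, it yields
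\begin{equation}\label{lsi}
\int_\Omega\big(h(u|a)+h(v|b)+r\big)dx\le CD.
\end{equation}
Finally, the problem is symmetric under the exchange of $(u,f,w_n,\tau_n)$ and $(v,g,w_p,\tau_p)$. This replaces $u_*$ by $v_*$ and leaves $H$, $D$, $S$ and $S_*$ unchanged.

\section{Some pointwise lemmata}\label{seclemmata}
\begin{lemma}\label{lemh}
Let $x\ge0$, $y,y'>0$ and $K\ge2$.
\begin{enumerate}
\item[(a)] $(\sqrt x-\sqrt y)^2\le h(x|y)\le(x-y)^2/y$. In particular, $h(x|y)\le(1+\sqrt K)^2(\sqrt x-\sqrt y)^2$ if $x\le Ky$.
\item[(b)] If $x\ge2y$, then $\frac14x\ln(x/y)\le h(x|y)\le x\ln(x/y)$.
\item[(c)] If $y'\le Ky$, then $h(x|y)\le C_K\big(h(x|y')+(\sqrt{y'}-\sqrt y)^2\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $2(1-t^{-1/2})\le\ln t\le t-1$ with $t=x/y$. For (b), note that $(1-1/t)/\ln t$ decreases in $t>1$ and is smaller than $3/4$ at $t=2$. If $x\le K^2y$, then (c) follows from (a) and the triangle inequality. If $x>K^2y$, then $x/y'\ge\sqrt{x/y}\ge2$, and (b) gives $h(x|y')\ge\frac18x\ln(x/y)\ge\frac18h(x|y)$.
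\end{proof}

The lower bound in (a) trivially holds for $y=0$ as well. In the rest of this section, $u,v\ge0$ and $f=1-g\in[0,1]$ are numbers.

\begin{lemma}[Reaction terms]\label{lemreac}
One has
\begin{align}
(1+u)\,h(g|g_u)&\le r,\qquad|f-f_u|\le2\sqrt r,\label{reac1}\\
h(uv|1)&\le18\,(1+u+v)\,r.\label{reac2}
\end{align}
\end{lemma}
\begin{proof}
The function $h$ is jointly convex and homogeneous of degree one, hence subadditive. Therefore,
\[
(1+u)h(g|g_u)=h(ug+g\,|\,f+g)\le h(ug|f)\le r.
\]
Together with $|f-f_u|=|g-g_u|\le2|\sqrt g-\sqrt{g_u}|$, this proves \eqref{reac1}.

For \eqref{reac2}, let $X:=\sqrt{ug}-\sqrt f$ and $Y:=\sqrt{vf}-\sqrt g$, so that $X^2+Y^2\le r$. We square and add the identities
\[
(\sqrt{uv}-1)\sqrt g=\sqrt v\,X+Y,\qquad(\sqrt{uv}-1)\sqrt f=X+\sqrt u\,Y
\]
and obtain $(\sqrt{uv}-1)^2\le(2+u+v)r$. By Lemma \ref{lemh}(a), this settles the case $uv\le4$.

Now let $uv>4$ and $r<\infty$, which forces $f,g>0$. The product of $ug/f$ and $vf/g$ is $uv$. By symmetry, we may thus assume $ug/f\ge\sqrt{uv}$, and Lemma \ref{lemh}(b) gives $r\ge\frac18ug\ln(uv)$. If $g\ge v/(2(1+u+v))$, it follows that
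\begin{equation}\label{reac3}
(1+u+v)r\ge\tfrac1{16}uv\ln(uv).
\end{equation}
Otherwise $f>1/2$ and $vf/g\ge1+u+v\ge\sqrt{uv}$. Then $r\ge h(vf|g)\ge\frac1{16}v\ln(uv)$, and \eqref{reac3} holds again. As $h(uv|1)\le uv\ln(uv)$, the proof is complete.
\end{proof}

The following estimate is the core of the EEP-inequalities.

\begin{lemma}[Minority carriers and trapped states]\label{lemcore}
Let $s\ge1$ and $F:=h(v|1/s)+(1+s)k(f|f_s)$.
\begin{enumerate}
\item[(a)] If $K\ge2$ and
\begin{equation}\label{good}
\frac{1+s}K\le1+u\le K(1+s),\qquad1+v\le K(1+s),
\end{equation}
then $F\le C_K\big(r+h(u|s)\big)$.
\item[(b)] Without any condition on $u$ and $v$, one has $F\le C\ln(1+s)\big(r+h(u|s)+h(v|b)\big)$ for every $b\in[0,s]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $f_s\ge1/2$, Lemma \ref{lemh}(a) gives $h(f|f_s)\le2(g-g_s)^2\le8h(g|g_s)$. Thus $k(f|f_s)\le9h(g|g_s)$. By \eqref{good}, we have $g_u\le Kg_s$. Lemma \ref{lemh}(c) and \eqref{reac1} therefore yield
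\[
(1+s)k(f|f_s)\le C_K\Big((1+u)h(g|g_u)+\frac{(\sqrt{1+u}-\sqrt{1+s})^2}{1+u}\Big)\le C_K\big(r+(\sqrt u-\sqrt s)^2\big).
\]
It remains to estimate $h(v|1/s)=h(sv|1)/s$. From \eqref{good} and \eqref{reac2}, we know that $v\le2Ks$ and $h(uv|1)\le C_Ksr$. If $sv\le8K^3$, then
\[
h(sv|1)\le C_K(\sqrt{sv}-1)^2\le C_K\big(h(uv|1)+v(\sqrt u-\sqrt s)^2\big)\le C_Ks\big(r+h(u|s)\big).
\]
If $sv>8K^3$, then $s>2K$, and \eqref{good} implies $u\ge s/(2K)$. Hence $uv\ge sv/(2K)\ge\sqrt{sv}\ge2$, and Lemma \ref{lemh}(b) gives
\[
h(sv|1)\le sv\ln(sv)\le4K\,uv\ln(uv)\le16K\,h(uv|1)\le C_Ksr.
\]

(b) In view of (a), we may assume that \eqref{good} fails for $K=4$. Then $u<s/4$, or $u>4s$, or $v>4s\ge4b$. In each case, Lemma \ref{lemh}(a) shows that
\[
h(u|s)+h(v|b)\ge s/4.
\]
By \eqref{kformula}, we have $(1+s)k(f|f_s)\le2s\ln(1+s)$. If $v\le4s$, convexity gives $h(v|1/s)\le\max\{1/s,\,4s\ln(4s^2)\}\le Cs\ln(1+s)$, and the claim follows. If $v>4s$, we may assume $b>0$ and use instead
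\[
h(v|1/s)\le v\ln(v/s)+2v\ln s\le(1+2\ln s)\,v\ln(v/b)\le C\ln(1+s)\,h(v|b).\qedhere
\]
\end{proof}

\section{Two versions of the EEP-inequality}\label{seceep}
\begin{proposition}\label{propeep}
Let $\varepsilon\ge0$. Every state satisfies
\begin{equation}\label{eep1}
H\le C\Big(1+\frac\varepsilon S\Big)\ln(1+S)\,D.
\end{equation}
If, in addition, there is $K\ge1$ such that
\begin{equation}\label{harnack}
\frac1K\le\frac{1+u}{1+a}\le K\qquad\text{and}\qquad\frac1K\le\frac{1+v}{1+b}\le K\qquad\text{a.e.\ in }\Omega,
\end{equation}
then
\begin{equation}\label{eep2}
H\le C_K\Big(1+\frac\varepsilon S\Big)D.
\end{equation}
\end{proposition}
\begin{proof}
By symmetry, we assume $a\ge b$, so that $S=\max\{1,a\}$.

\paragraph{Step 1:} We show that
\begin{equation}\label{major}
\int_\Omega h(u|S)\,dx\le CD.
\end{equation}
For $a\ge1$, this is \eqref{lsi}. Let $b\le a<1$. Then $\int_\Omega w_nh(u|1)\,dx=\int_\Omega w_nh(u|a)\,dx+\alpha h(a|1)$ and
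\[
h(a|1)\le4(1-\sqrt a)^2\le4(1-\sqrt{ab})^2.
\]
We claim that, a.e.\ in $\Omega$,
\[
(1-\sqrt{ab})^2\le C\big(r+(\sqrt u-\sqrt a)^2+(\sqrt v-\sqrt b)^2\big).
\]
Where $\max\{u,v\}>4$, the bracket is at least one. Elsewhere, the claim follows from \eqref{reac2} and
\[
1-\sqrt{ab}\le|1-\sqrt{uv}|+2|\sqrt u-\sqrt a|+|\sqrt v-\sqrt b|.
\]
Integrating over $\Omega$ and using \eqref{lsi}, we obtain \eqref{major}.

\paragraph{Step 2:} Let $F$ be as in Lemma \ref{lemcore} with $s=S$. Lemma \ref{lemrel} and \eqref{major} give
\[
H\le H_S\le CD+C\Big(1+\frac\varepsilon S\Big)\int_\Omega F\,dx.
\]
Lemma \ref{lemcore}(b), \eqref{lsi} and \eqref{major} show that $\int_\Omega F\,dx\le C\ln(1+S)D$, which proves \eqref{eep1}. Since $1+a\le1+S\le2(1+a)$ and $b\le S$, condition \eqref{harnack} implies \eqref{good} with $2K$ in place of $K$. In this case Lemma \ref{lemcore}(a) yields $\int_\Omega F\,dx\le C_KD$, which proves \eqref{eep2}.
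\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmeep}]
Estimate \eqref{eep} follows from \eqref{eep1}, because $\ln(1+S)\le S$ and $S\le C(1+M_1)$.

For (i), fix non-negative, non-zero $\varphi_1,\varphi_2\in C_c^\infty(\Omega)$ with disjoint supports. For $N,N'\ge0$, we consider
\begin{equation}\label{segregated}
u:=\Big(\frac{1+N\varphi_1}{1+N'\varphi_2}\Big)^2,\qquad v:=\frac1u,\qquad f:=\frac u{1+u}.
\end{equation}
Then $R_n=R_p=r=0$; in particular, \eqref{srh} holds. Both $|\nabla\sqrt u|$ and $|\nabla\sqrt v|$ are bounded by $N|\nabla\varphi_1|+N'|\nabla\varphi_2|$, so that $D\le C(N^2+N'^2)$. With $A_1:=\int_\Omega w_n\varphi_1^2\,dx$ and $A_2:=\int_\Omega w_p\varphi_2^2\,dx$, we have
\[
|\ol n-A_1N^2|\le C(1+N),\qquad|\ol p-A_2N'^2|\le C(1+N').
\]
Let $N$ be large in terms of $\varepsilon$ and $M$. The charge is continuous in $N'$. It is larger than $M$ for $N'=0$ and smaller than $M$ for $N'=2\sqrt{A_1/A_2}\,N$. We choose $N'$ in between such that the charge equals $M$. Then $\ol n,\ol p,D\le CN^2$. On a fixed ball we have $u\ge cN^2$, which exceeds $Nu_*$ for large $N$. Lemmata \ref{lemrel} and \ref{lemh}(b) thus give $H\ge cN^2\ln N$. The choice $N=c\sqrt{M_1}$ proves (i).

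In the situation of (ii), we have $u_*=1$. Take $u=v=1$, and let $f$ assume each of the values $1/4$ and $3/4$ on half of $\Omega$. This state has charge $M$ and satisfies $H=\varepsilon k(\frac14|\frac12)$ and $D\le C$.
\end{proof}

\section{Two propositions on solutions}\label{secprop}
We now show that solutions satisfy \eqref{harnack} and $S\ge cS_*$ after an initial layer. The first equation of \eqref{system} reads
\[
\partial_tu=L_nu+R_n/w_n,\qquad L_n:=w_n^{-1}\nabla\cdot(w_n\nabla\,\cdot\,),
\]
with Neumann boundary conditions. The operator $L_n$ generates a symmetric Markov semigroup $P_t$ on $L^2(w_ndx)$, which preserves the mean $\langle\varphi\rangle:=\alpha^{-1}\int_\Omega w_n\varphi\,dx$. Since $R_n$ is bounded on bounded time intervals, $u$ is given by Duhamel's formula.

The Nash and Poincar\'e inequalities on $\Omega$ hold for the weight $w_n$ with structural constants. They imply (see \cite[Section 2.4]{Dav89} for the first estimate)
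\begin{equation}\label{ultra}
\|P_t\varphi\|_\infty\le Ct^{-m/2}\|\varphi\|_1\quad(0<t\le1),\qquad\|P_t\varphi-\langle\varphi\rangle\|_2\le Ce^{-ct}\|\varphi\|_2\quad(t\ge0).
\end{equation}
Writing $P_t=P_1P_{t-2}P_1$, we get $\|P_t\varphi-\langle\varphi\rangle\|_\infty\le Ce^{-ct}\|\varphi\|_1$ for $t\ge2$. Hence there is a structural time $T_0$ such that
\begin{equation}\label{mixing}
\tfrac12\langle\varphi\rangle\le P_{T_0}\varphi\le\tfrac32\langle\varphi\rangle\qquad\text{for all }\varphi\ge0.
\end{equation}
We choose $T_0$ so that this also holds for the semigroup associated with $w_p$.

\begin{proposition}[Harnack inequality]\label{propharnack}
There is a structural constant $K\ge2$ such that, for all $\varepsilon\ge0$, every solution satisfies \eqref{harnack} at all times $t\ge T_0$.
\end{proposition}
\begin{proof}
As $0\le f\le1$, there is a structural $\kappa$ with $-\kappa u\le R_n/w_n\le\kappa$. Duhamel's formula for $u$ and for $e^{\kappa t}u$ gives
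\[
e^{-\kappa T_0}P_{T_0}u(t-T_0)\le u(t)\le P_{T_0}u(t-T_0)+\kappa T_0.
\]
Taking means, we find $a(t)-\kappa T_0\le a(t-T_0)\le e^{\kappa T_0}a(t)$. Together with \eqref{mixing}, this yields
\[
\tfrac12e^{-\kappa T_0}\big(a(t)-\kappa T_0\big)\le u(t)\le\tfrac32e^{\kappa T_0}a(t)+\kappa T_0.
\]
Thus $K:=2e^{\kappa T_0}$ works for $u$. The argument for $v$ is the same.
\end{proof}

The next proposition is needed only to obtain $\Lambda$, rather than $(1+\varepsilon)^{-1}$, in Theorem \ref{thmmain}.

\begin{proposition}[Filling of the majority band]\label{propfill}
Let $S_0:=\max\{4K,2\sqrt{\beta/\alpha},2\sqrt{\alpha/\beta}\}$ with $K$ from Proposition \ref{propharnack}. Every solution satisfies
\[
S(t)\ge\frac{S_*}{S_0}\qquad\text{for all }t\ge T_1:=T_0+\max\{\tau_n,\tau_p\}\frac\varepsilon{S_*}.
\]
\end{proposition}
\begin{proof}
Since $S\ge1$, we may assume $S_*>S_0$, and by symmetry $S_*=u_*$. Let $\ell:=S_*/(4K)$, and suppose that $a(t)\le\ell$ at some time $t\ge T_0$. The conservation law gives
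\[
\varepsilon(g_*-\ol g)=\alpha(S_*-a)+\beta b-\frac\beta{S_*}\ge\frac78\alpha S_*-\frac14\alpha S_*\ge\frac12\alpha S_*.
\]
As $g_*\le1/S_*$, this can only happen if
\begin{equation}\label{fill}
\ol g\le\frac1{S_*}\qquad\text{and}\qquad\alpha S_*\le\frac{2\varepsilon}{S_*}.
\end{equation}
The function $a$ is continuously differentiable, and Proposition \ref{propharnack} shows that
\[
\alpha\tau_na'(t)=1-\int_\Omega(1+u)g\,dx\ge1-\frac{K(1+\ell)}{S_*}\ge\frac12.
\]
So, after time $T_0$, the mean $a$ increases at least with speed $1/(2\alpha\tau_n)$ whenever $a\le\ell$. In particular, it cannot drop below $\ell$ once it has reached this level. If $a(T_0)<\ell$, then \eqref{fill} holds, and the level is reached within the time $2\alpha\tau_n\ell\le\tau_n\varepsilon/S_*$. Hence $S(t)\ge a(t)\ge\ell\ge S_*/S_0$ for $t\ge T_1$.
\end{proof}

\section{Convergence to the equilibrium and the optimal rate}\label{secconv}
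\begin{proof}[\bf Proof of Theorem \ref{thmmain}]
By \eqref{law}, $H$ is non-increasing and locally absolutely continuous on $(0,\infty)$, with $H'=-D$. Propositions \ref{propharnack} and \ref{propfill} and estimate \eqref{eep2} provide a structural $c_1$ such that $D\ge c_1\Lambda H$ for $t\ge T_1$. Moreover, $\Lambda T_1\le C_1$ with a structural $C_1$. For $c:=\min\{c_1,(\ln2)/C_1\}$, we obtain
\[
H(t)\le e^{-c\Lambda(t-T_1)_+}H(0)\le e^{cC_1}e^{-c\Lambda t}H(0)\le2e^{-c\Lambda t}H(0).
\]
The Cauchy--Schwarz inequality and Lemma \ref{lemh}(a) give $\|n-n_\infty\|_1^2\le2(\ol n+\ol{n_\infty})\int_\Omega w_nh(u|u_*)\,dx$, and likewise for $p$. Since $k(f|f_*)\ge2(f-f_*)^2$, estimate \eqref{mainL1} follows from $H=H_{u_*}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmrate}]
In the variables $z=(\xi,\eta,\zeta)$, the reaction terms are
\begin{equation}\label{Rz}
R_n=-\frac{f_*}{\tau_n}\big(\xi-\zeta-f_*\xi\zeta\big),\qquad R_p=-\frac{g_*}{\tau_p}\big(\eta+\zeta+g_*\eta\zeta\big).
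\end{equation}
For admissible $z$ with $\delta:=\|z\|_\infty\le1/2$, Taylor expansion of $H=H_{u_*}$ gives
\begin{equation}\label{taylorH}
H=\tfrac12\cN(z)\big(1+O(\delta)\big).
\end{equation}

\paragraph{Step 1: The bound $\gamma\le C\Lambda$.} The admissible triple $z=(x_1-\langle x_1\rangle,0,0)$ satisfies $\cQ/\cN\le C$, because $f_*\le u_*$. If $\varepsilon>0$, any $z=(0,0,\zeta)$ with $\ol\zeta=0$ and $\zeta\ne0$ is admissible and satisfies
\[
\frac{\cQ(z)}{\cN(z)}=\frac1\varepsilon\Big(\frac{1+u_*}{\tau_n}+\frac{1+v_*}{\tau_p}\Big)\le C\frac{S_*}\varepsilon.
\]
Thus $\gamma\le C\min\{1,S_*/\varepsilon\}\le2C\Lambda$.

\paragraph{Step 2: Proof of (ii) and (iii).} Dropping the quadratic terms in \eqref{Rz} yields the linearised system. For $\varepsilon>0$, it is $\partial_tz=-\mathcal Az$, where $\mathcal A\ge0$ is the self-adjoint operator associated with the form $\cQ$ in the Hilbert space with norm $\cN^{1/2}$. For $\varepsilon=0$, the linearised constraint $R_n=R_p$ says that $\zeta$ minimises $\cQ$. The same description then holds for $(\xi,\eta)$, with the form $\min_\zeta\cQ\le\cQ$.

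Let $z_0$ be admissible and bounded with $\cN(z_0)>0$, and let $z(t)$ be the linear evolution of $z_0$. In both cases, Jensen's inequality for the spectral measure gives
\[
\cN(z(t))\ge\cN(z_0)\,e^{-2t\cQ(z_0)/\cN(z_0)}.
\]
For small $\sigma>0$, consider the solution $z^\sigma$ of \eqref{system} starting from $\sigma z_0$; if $\varepsilon=0$, only $\xi$ and $\eta$ are prescribed. It has charge $M$. The reaction terms are smooth functions of the unknowns, and the two diffusion semigroups are contractions on $L^\infty$. Duhamel's formula and Gronwall's lemma therefore give $z^\sigma(t)=\sigma z(t)+O(\sigma^2)$ in $L^\infty(\Omega)$ for each fixed $t$. By \eqref{taylorH}, we have $H(0)\to0$ and $H(t)/H(0)\to\cN(z(t))/\cN(z_0)$ as $\sigma\to0$.

The hypothesis of (ii) now implies $e^{-2t\cQ(z_0)/\cN(z_0)}\le Ae^{-\nu t}$ for all $t$, that is, $\nu\le2\cQ(z_0)/\cN(z_0)$. Bounded triples are dense among the admissible ones, as one sees by truncating and then correcting $\xi$ by a constant. Hence $\nu\le2\gamma$. Applying this to \eqref{main} gives $c\Lambda\le2\gamma$, which completes (iii).

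\paragraph{Step 3: Convergence in $L^\infty$.} Let $\varepsilon,|M|,H(0)\le B$. By \eqref{equil}, the numbers $u_*,v_*,f_*,g_*$ lie in $[C_B^{-1},C_B]$. Jensen's inequality gives $\alpha h(a|u_*)+\beta h(b|v_*)\le H\le B$, so that $a,b\le C_B$. By Proposition \ref{propharnack}, the functions $u$, $v$, $|R_n|$ and $|R_p|$ are bounded by $C_B$ for $t\ge T_0$. Moreover, \eqref{mainL1} yields $\|u(t)-u_*\|_1\le C_Be^{-c_Bt}$.

For $t\ge T_0+1$ and $\theta\in(0,1]$, Duhamel's formula on $[t-\theta,t]$ and \eqref{ultra} show that
\[
\|u(t)-u_*\|_\infty\le C_B\big(\theta^{-m/2}e^{-c_Bt}+\theta\big).
\]
The choice $\theta=e^{-c_Bt/m}$ gives exponential decay, and the same holds for $v$. The third equation of \eqref{system} can be written as
\[
\varepsilon\,\partial_t(f-f_*)=-\Big(\frac{1+u}{\tau_n}+\frac{1+v}{\tau_p}\Big)(f-f_*)+\frac{g_*}{\tau_n}(u-u_*)-\frac{f_*}{\tau_p}(v-v_*).
\]
We integrate it over $[t/2,t]$ if $\varepsilon>0$, and solve it for $f-f_*$ if $\varepsilon=0$. In both cases,
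\[
\|f(t)-f_*\|_\infty\le e^{-t/(2\tau_nB)}+C\sup_{[t/2,t]}\big(\|u-u_*\|_\infty+\|v-v_*\|_\infty\big).
\]
Altogether, $\delta(t):=\|z(t)\|_\infty\le C_Be^{-c_Bt}$ for $t\ge2T_0+2$.

\paragraph{Step 4: Proof of (i).} For $\delta\le1/2$, we have $4w_n|\nabla\sqrt u|^2=n_\infty|\nabla\xi|^2/(1+\xi)$ and
\[
\Psi(ug,f)=f_*\Psi\big((1+\xi)(1-f_*\zeta),1+g_*\zeta\big)=f_*(\xi-\zeta)^2+O\big(\delta(\xi^2+\zeta^2)\big),
\]
and similarly for the terms involving $v$. Since $\zeta^2\le2(\xi-\zeta)^2+2\xi^2$, we have $\int_\Omega(\xi^2+\eta^2+\zeta^2)\,dx\le C_B(\cQ+\cN)$ uniformly in $\varepsilon$. It follows that $D\ge\cQ-C_B\delta(\cQ+\cN)$.

We now use $\cQ\ge\gamma\cN$, $\gamma\le C$, \eqref{taylorH} and Step 3. They provide a time $t_B\le C_B$ such that
\[
D(t)\ge\big(2\gamma-C_Be^{-c_Bt}\big)H(t)\qquad\text{for a.e.\ }t\ge t_B.
\]
The error term is integrable in time. Gronwall's lemma and the monotonicity of $H$ on $[0,t_B]$ prove (i).
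\end{proof}

\begin{proof}[\bf Proof of the claims in Remark \ref{remlimits}]
Fix $\varepsilon$ and $M$, and suppose that $H(t)\le e^{-\nu t}H(0)$ for some $\nu>0$ and all solutions of charge $M$. We start from a state \eqref{segregated}. Its components $u$ and $v$ are smooth and the reaction terms are bounded, so that $u,v\in C([0,1];H^1)$ by $L^2$ parabolic regularity. For a short time, $u$, $v$, $f$ and $g$ stay bounded and uniformly positive. Thus $D$ is continuous at $t=0$, and \eqref{law} implies $D(0)\ge\nu H(0)$. This contradicts $H(0)/D(0)\ge c\ln N\to\infty$.

For the second claim, let $\varepsilon=M=0$, $w_n=w_p=1$ and $\tau_n=\tau_p=\tau$. Choose $\tau$ so large that $1/(2\tau)$ does not exceed the first positive Neumann eigenvalue of $-\Delta$. Admissibility means $\ol\xi=\ol\eta$, and hence
\[
\cQ(z)\ge\int_\Omega\Big(|\nabla\xi|^2+|\nabla\eta|^2+\frac{(\xi+\eta)^2}{4\tau}\Big)dx\ge\frac1{2\tau}\cN(z),
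\]
with equality for $z=(1,1,0)$. So $\gamma=1/(2\tau)$. On the other hand, $n=p=1+Ne^{-t/(2\tau)}$ is a solution, and $H(t)/H(0)\to e^{-\gamma t}$ as $N\to\infty$. This excludes a bound $Ce^{-2\gamma t}$ with $C$ independent of $N$.
\end{proof}

\section{EEP-inequality with self-consistent potential}\label{secpoisson}
In this section, $\varepsilon\in[0,\varepsilon_0]$, and $c$ and $C$ may depend on all quantities listed in Theorem \ref{thmpoisson}. The equilibrium is obtained from the Neumann problem
\[
-\lambda\Delta\chi+w_ne^\chi-w_pe^{-\chi}+\varepsilon\frac{e^\chi}{1+e^\chi}=\varrho_0,
\]
compare \cite[Proposition 1.4]{FK21}. The nonlinearity is strictly increasing, and suitable constants $\pm C$ are super- and subsolutions. Hence there is a unique bounded solution, and $|\chi|+|\Delta\chi|\le C$. Elliptic $W^{2,q}$ regularity with $q>m$ gives $|\nabla\chi|\le C$. We set
\[
u_\infty:=e^\chi,\qquad n_\infty:=w_nu_\infty,\qquad p_\infty:=\frac{w_p}{u_\infty},\qquad f_\infty:=\frac{u_\infty}{1+u_\infty},\qquad\psi_\infty:=\ol\chi-\chi.
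\]
Then $u_\infty$, $n_\infty$, $p_\infty$, $f_\infty$ and $1-f_\infty$ lie in $[c,C]$, and $|\nabla\ln n_\infty|+|\nabla\ln p_\infty|\le C$.

For a state as in Theorem \ref{thmpoisson}, let
\[
U:=\frac n{n_\infty},\qquad W:=\frac p{p_\infty},\qquad\phi:=\psi-\psi_\infty,\qquad\rho:=n_\infty(U-1)-p_\infty(W-1)+\varepsilon(f-f_\infty).
\]
We have $\ol\rho=0$ and, by Poisson's equation and Poincar\'e's inequality,
\begin{equation}\label{weakphi}
\lambda\int_\Omega\nabla\phi\cdot\nabla\varphi\,dx=\int_\Omega\rho\varphi\,dx\quad\text{for all }\varphi\in H^1(\Omega),\qquad\|\nabla\phi\|_2\le C\|\rho\|_2.
\end{equation}
The fluxes are $J_n=n_\infty(\nabla U+U\nabla\phi)$ and $J_p=p_\infty(\nabla W-W\nabla\phi)$. When $E^\psi$ is expanded around the equilibrium, the linear terms add up to $\int_\Omega(\chi+\psi_\infty)\rho\,dx=\ol\chi\,\ol\rho=0$. Therefore, as in \cite{FK21},
\begin{equation}\label{Hpsi}
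H^\psi=\int_\Omega\Big(n_\infty h(U|1)+p_\infty h(W|1)+\varepsilon k(f|f_\infty)+\frac\lambda2|\nabla\phi|^2\Big)dx.
\end{equation}
Since $UW=uv$, estimate \eqref{reac2} becomes
\begin{equation}\label{reacUW}
h(UW|1)\le C(1+U+W)\,r.
\end{equation}
The factor $1+U+W$ is the obstacle to a global inequality. We deal with it by testing \eqref{weakphi} with truncated densities. Let
\[
G(y):=\min\{y-1,1\},\qquad\Theta:=G(U)^2+G(W)^2,\qquad Z:=\max\{U,W\}.
\]

\begin{lemma}\label{lemtrunc}
Almost everywhere in $\Omega$,
\begin{equation}\label{trunc}
(f-f_\infty)^2\le8r+2\Theta\qquad\text{and}\qquad\big(G(U)-G(W)\big)\rho\ge c\,\Theta-Cr.
\end{equation}
Moreover, there is a constant $L_0\ge e$ such that
\begin{equation}\label{large}
Z\ln Z\le C(\rho^2+r)\qquad\text{on }\{Z\ge L_0\}.
\end{equation}
\end{lemma}
\begin{proof}
The difference
\[
f_u-f_\infty=\frac{u_\infty(U-1)}{(1+u)(1+u_\infty)}
\]
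has the sign of $U-1$, and its modulus is at most $|G(U)|$. Together with \eqref{reac1}, this proves the first inequality in \eqref{trunc}. For the second one, we distinguish three cases.

\underline{Case 1: $(U-1)(W-1)\le0$.} No two of the numbers $G(U)$, $-G(W)$, $U-1$, $1-W$ and $f_u-f_\infty$ have opposite signs. Hence, by \eqref{reac1} and Young's inequality,
\[
\big(G(U)-G(W)\big)\rho\ge\big(|G(U)|+|G(W)|\big)\big(n_\infty|U-1|+p_\infty|W-1|-\varepsilon|f-f_u|\big)\ge c\,\Theta-Cr.
\]

\underline{Case 2: $U,W<1$.} Here $h(UW|1)\ge(1-\sqrt{\min\{U,W\}})^2\ge\Theta/8$, so that $\Theta\le Cr$ by \eqref{reacUW}. Both $|G(U)-G(W)|$ and $|\rho|$ are then bounded by $C\sqrt r$, and the claim follows.

\underline{Case 3: $U,W>1$.} Now $UW\ge Z$, and \eqref{reacUW} gives $Cr\ge(\sqrt Z-1)^2/Z\ge c\,\Theta$. It thus suffices to bound the product from below by $-Cr$. If $U,W\ge2$, it vanishes. If $W\le U$ and $W<2$, then $0\le G(U)-G(W)\le C\sqrt r$ and
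\[
\rho\ge-p_\infty G(W)-\varepsilon|f-f_\infty|\ge-C\sqrt r.
\]
If $U\le W$ and $U<2$, the same holds with both signs reversed.

For \eqref{large}, assume $Z=U$, the other case being analogous. If $p\le n/2$, then $\rho\ge n/2-C\ge cZ$ for large $Z$. Otherwise $W\ge cZ$, so that $UW\ge cZ^2\ge Z$ for large $Z$. Lemma \ref{lemh}(b) and \eqref{reacUW} then yield $Z^2\ln Z\le CZr$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmpoisson}]
We may assume $D^\psi<\infty$. Recall that $\int_\Omega r\,dx\le CD^\psi$, and that $\nabla U=0$ a.e.\ on $\{U=0\}$.

\paragraph{Step 1: Bounded deviations.} The inequality $|X+Y|^2\ge4X\cdot Y$ for vectors gives
\[
\frac{|J_n|^2}n\ge4n_\infty(\nabla U\cdot\nabla\phi)_+\ge4n_\infty\nabla G(U)\cdot\nabla\phi,\qquad\frac{|J_p|^2}p\ge-4p_\infty\nabla G(W)\cdot\nabla\phi.
\]
Testing \eqref{weakphi} with $G(U)-G(W)\in H^1(\Omega)$, we obtain $\int_\Omega(G(U)-G(W))\rho\,dx\le CD^\psi$. By \eqref{trunc},
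\begin{equation}\label{step1}
\int_\Omega\big(\Theta+(f-f_\infty)^2\big)dx\le CD^\psi.
\end{equation}

\paragraph{Step 2: The space charge.} Expanding the square, we find
\[
\frac{|J_n|^2}n\ge2n_\infty\nabla U\cdot\nabla\phi+n|\nabla\phi|^2,\qquad\text{where}\quad n_\infty\nabla U=\nabla(n-n_\infty)-(n-n_\infty)\nabla\ln n_\infty.
\]
In particular, $n|\nabla\phi|^2$ is integrable. We add the corresponding inequality for $p$ and test \eqref{weakphi} with $\rho_1:=(n-n_\infty)-(p-p_\infty)\in H^1(\Omega)$. The result is
\[
D^\psi\ge\frac2\lambda\int_\Omega\rho_1\rho\,dx+\int_\Omega(n+p)|\nabla\phi|^2dx-C\int_\Omega\big(|n-n_\infty|+|p-p_\infty|\big)|\nabla\phi|\,dx.
\]
Here $2\rho_1\rho\ge\rho^2-\varepsilon^2(f-f_\infty)^2$. For $\theta\in(0,1]$, Young's inequality gives
\[
C|n-n_\infty||\nabla\phi|\le\theta(n+n_\infty)|\nabla\phi|^2+\frac C\theta(\sqrt U-1)^2,
\]
and likewise for $p$. By \eqref{weakphi}, we can fix $\theta$ such that $\theta\int_\Omega(n_\infty+p_\infty)|\nabla\phi|^2dx\le\|\rho\|_2^2/(2\lambda)$. Using \eqref{step1}, we arrive at
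\begin{equation}\label{step2}
\|\rho\|_2^2\le CD^\psi+C\int_\Omega\big((\sqrt U-1)^2+(\sqrt W-1)^2\big)dx.
\end{equation}

\paragraph{Step 3: Large densities.} Let $L\ge L_0$. On $\{Z\le L\}$, the integrand in \eqref{step2} is at most $(U-1)^2+(W-1)^2\le L^2\Theta$. On $\{Z>L\}$, it is at most $2Z\le C(\rho^2+r)/\ln L$ by \eqref{large}. Hence
\[
\|\rho\|_2^2\le CL^2D^\psi+\frac C{\ln L}\|\rho\|_2^2.
\]
Fixing $L$ sufficiently large, we conclude that $\|\rho\|_2^2\le CD^\psi$.

It remains to insert this into \eqref{Hpsi}. The sum $h(U|1)+h(W|1)$ is at most $L^2\Theta$ on $\{Z\le L\}$, and at most $2Z\ln Z\le C(\rho^2+r)$ on $\{Z>L\}$. Furthermore, $k(f|f_\infty)\le C(f-f_\infty)^2$ by Lemma \ref{lemh}(a), and $\|\nabla\phi\|_2\le C\|\rho\|_2$. Together with \eqref{step1}, this proves $H^\psi\le C_*D^\psi$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corpoisson}]
Proposition 1.3 of \cite{FK21} holds for arbitrary $\varepsilon_0$. It states that $n$ and $p$ have the regularity given in Theorem \ref{thmexist}, that $n_{tr}\in C([0,T];L^\infty)$ and $\psi\in C([0,T];H^2)$, and that $n$, $p$, $f$ and $g$ are uniformly positive on $[t_0,\infty)\times\Omega$ for every $t_0>0$. We may therefore test the three evolution equations with $\ln u+\psi$, $\ln v-\psi$ and $\ln(f/g)+\psi$. This gives \eqref{law} for $E^\psi$ and $D^\psi$. As $E^\psi$ is continuous at $t=0$, Theorem \ref{thmpoisson} and Gronwall's lemma prove the claim.
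\end{proof}

\section*{Appendix: Initial data of finite entropy}
System \eqref{system} is order preserving in $(n,-p,n_{tr})$ and conserves the charge. In the spirit of \cite{CT80}, it is therefore an $L^1$-contraction. To verify this, consider two solutions with the same $\varepsilon\ge0$, and denote their differences by $\delta u=u_1-u_2$, and so on. Then
\[
\tau_n\delta R_n=(1+u_1)\delta f-g_2\,\delta u,\qquad\tau_p\delta R_p=-(1+v_1)\delta f-f_2\,\delta v.
\]
Kato's inequality gives, in the sense of distributions in time,
\[
\frac d{dt}\big(\|\delta n\|_1+\|\delta p\|_1+\varepsilon\|\delta f\|_1\big)\le\int_\Omega\Big((\sgn\delta u-\sgn\delta f)\,\delta R_n+(\sgn\delta v+\sgn\delta f)\,\delta R_p\Big)dx\le0.
\]
For $\varepsilon=0$, the two terms containing $\sgn\delta f$ cancel, so the computation remains valid.

The solution map thus has a unique continuous extension to all initial states in $L^1$. Since $R_n$ and $R_p$ grow at most linearly in $u$ and $v$, Duhamel's formula passes to the limit, and the extension consists of mild solutions of \eqref{system}.

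If the initial entropy is finite, we apply Theorem \ref{thmmain} to the data $(\min\{n_I,j\},\min\{p_I,j\},n_{tr,I})$. As $j\to\infty$, their charges and entropies converge. By \eqref{equil}, so do the equilibria, the factors $\Lambda$ and the initial relative entropies. Fatou's lemma then yields \eqref{main}, and hence \eqref{mainL1}, for all initial data of finite entropy, with the same constants.

\end{document}
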